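# A maximum-principle proof of uniqueness for the chemical flood system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrova and Rastegaev proved that the quarter-plane problem for the chemical flood system has at most one piecewise smooth solution whose shocks have viscous profiles. We give a short, self-contained proof. We compare the arrival time of each water particle, and the amount of chemical that precedes it, at a point where their difference between two solutions is largest. This replaces the whole Kružkov scheme. The proof also removes the convexity hypothesis on the flow function whenever the adsorption isotherm has positive slope at full concentration.

## 1. The theorem

In $Q=(0,\infty)^2$ consider
$$s_t+f(s,c)_x=0,\qquad (cs+a(c))_t+(cf(s,c))_x=0, \tag{1}$$
where $u=(s,c)$ takes values in $[0,1]^2$. Data are prescribed on both axes and are attained almost everywhere or in $L^1_{\rm loc}$. We assume:

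* **(F)** $f\in C^2([0,1]^2)$, $f(0,c)=f_s(0,c)=0$, $f(1,c)=1$, and $f_s>0$ for $0<s<1$.
* **(A)** $a\in C^2([0,1])$, and $a'>0>a''$ on $(0,1)$.
* **(H)** Either all the functions $f(\cdot,c)$ are convex on a common interval $[0,s^f]$ with $s^f>0$, or $a'(1)>0$.
* **(S)** For some $\delta>0$ and $x^0\in[0,\infty]$, the data satisfy $s(0,t)\ge\delta$ for all $t$, $s(x,0)\ge\delta$ for $x<x^0$, and $s(x,0)=0$ for $x\ge x^0$.

Fix a positive Lipschitz capillarity function $A(s,c)$ and a dissipation ratio $\kappa>0$. They are part of the problem, since the admissible shocks can depend on them [3]. Following [9, 11], we call $u$ a *W-solution* if:

* **(W1)** $u$ is $C^1$ outside a locally finite family of $C^1$ curves. Either $u$ is continuous across such a curve, or the curve is a *shock*: a graph $x=\gamma(t)$ at which $u$ has distinct limits $u^-$ from the left and $u^+$ from the right.
* **(W2)** Off the curves, $c_x$ is bounded on compact subsets of $Q$.
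* **(W3)** Off the curves, (1) holds classically.
* **(W4)** At each point of a shock, with $v=\gamma'(t)$, the system
$$s_t+f_x=\varepsilon(As_x)_x,\qquad (cs+a(c))_t+(cf)_x=\varepsilon(cAs_x)_x+\varepsilon\kappa c_{xx}$$
has a travelling wave $(S,C)((x-vt)/\varepsilon)$ with $(S,C)(\pm\infty)=u^\pm$.

As usual (compare the proof of [11, Lemma 4.1]), the curves are cut where they meet. They are thus disjoint open arcs whose endpoints, the *vertices*, form a locally finite set in $Q$. Nothing is assumed at the vertices. The curves may accumulate at the axes, and the derivatives of $s$ may be unbounded.

**Theorem.** *Under (F), (A), (H) and (S), two W-solutions with the same data coincide off their shocks and vertices.*

### Previous results

For S-shaped $f$ that is monotone in $c$, Johansen and Winther [7] solved the Riemann problem, and Rastegaev and Matveenko [11] proved the uniqueness theorem. Petrova and Rastegaev [9, Theorem 1] removed both restrictions on $f$. Their result is the theorem above under the additional assumptions $a(0)=0$, $f_s(1,c)=0$, and $f_{ss}>0$ for small $s>0$.

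To my knowledge, the only existing proof is that of [11] as modified in [9]. It has five parts:

1. It locates the dry region $\{s=0\}$ by backward characteristics, using a strict Lax inequality for small $s$ and a case analysis at the ends of shocks.
2. It transfers the weak formulation, with boundary terms, to Lagrangian coordinates. There the unknown $1/f$ has unbounded range and the flux is not Lipschitz.
3. It transfers admissibility and derives integral entropy inequalities for both equations.
4. It applies Kružkov's doubling of variables [8] to both equations, one of which has a variable coefficient.
5. It proves a further entropy inequality on concentration shocks and extends the Kružkov inequality across them.

### What is new

We replace parts 2–5 by two applications of an elementary maximum principle (Sections 4 and 5), which requires only pointwise inequalities. We replace the characteristic analysis of part 1 by Green's formula on one triangle and a mass balance (Section 3). No result of [9] or [11], and no uniqueness theorem for a partial differential equation, is used.

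The second alternative in (H) is also new. For Langmuir adsorption, for example, $f$ need not be convex near $s=0$.

Several ideas are borrowed. The Lagrangian coordinate is that of [10]. Comparing integrated solutions at a maximum is the idea behind viscosity solutions [6]. Bressan, Guerra and Shen [5] compared integrated solutions for related triangular systems, with a different viscosity. Lemma 2 uses an adapted entropy in the sense of [2, 4], and Lemma 3 recovers the part of [11, §4.1] that we need. The non-crossing argument for profiles in Section 5 is that of [9, Lemma 2]; see [1] for related ideas.

## 2. Shocks and potentials

Write $f^\pm=f(u^\pm)$ and $[q]=q^+-q^-$. We call a shock point an *$s$-shock* if $c^+=c^-$, and a *$c$-shock* otherwise.

**Lemma 1.** *At a shock point the Rankine–Hugoniot conditions hold, and $v>0$, $s^->0$, $c^-\ge c^+$. In particular*
$$\alpha=f^\pm/v-s^\pm \tag{2}$$
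*does not depend on the sign, and $\alpha>-1$.*

*(a) At an $s$-shock, Oleinik's condition holds:*
$$(s^+-s^-)\bigl(f(z,c)-v(z+\alpha)\bigr)\ge0\quad\text{for $z$ between $s^-$ and $s^+$.} \tag{3}$$

*(b) At a $c$-shock, $s^+>0$ and $\alpha=[a]/[c]>a'(1)$. The profile is a graph $S=S(C)>0$ over $(c^+,c^-)$, and*
$$\frac{dS}{dC}=\frac{\kappa}{A(S,C)\,g(C)}\Bigl(\frac{f(S,C)}{v}-S-\alpha\Bigr), \tag{4}$$
*where the function $g<0$ depends only on $c^\pm$.*

*(c) There are no $c$-shocks near a shock point with $s^+=0$.*

*Proof.* Integrating the travelling wave equations gives
$$AS'=f(S,C)-vS-j,\qquad \kappa C'=jC-va(C)-e$$
with constants $j,e$. Both right sides vanish at $u^\pm$, which gives the Rankine–Hugoniot conditions. The second equation is scalar and autonomous, so $C$ is constant or strictly monotone.

If $C$ is constant, the first equation is scalar and autonomous too, so $S'$ has the sign of $s^+-s^-$. Also $v=[f]/[s]>0$ and $j=v\alpha$. This gives (3). If $s^-=0$, then (3) gives $f(z,c)\ge vz$ for small $z>0$, contrary to $f_s(0,c)=0$.

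If $C$ is not constant, then $j=vh$ with $h=[a]/[c]>a'(1)\ge0$. Hence $f^\pm=v(s^\pm+h)$ and $\kappa C'=vg(C)$, where
$$g(C)=a(c^+)+h(C-c^+)-a(C).$$
By strict concavity, $g<0$ strictly between $c^+$ and $c^-$. It follows that $v>0$, $\alpha=h$, $s^\pm>0$, $C'<0$, and (4) holds. At a zero of $S$ we would have $AS'=-vh<0$, which is impossible since $S\ge0$.

Finally, at a $c$-shock $v<f^+/s^+$, and this bound tends to zero with $s^+$. Since $v$ is continuous and positive along a shock, (c) follows. ∎

Call a point of $Q$ *regular* if it is not a vertex, and a *continuity point* if in addition it lies on no shock. Since $v>0$, each shock meets a vertical line at most once. So all but countably many points of such a line are continuity points. At every regular point we write
$$u^+=u(x,t-0),\qquad u^-=u(x,t+0),$$
which agrees with the notation on shocks.

**Green's formula.** Let $\eta,q$ be bounded, locally Lipschitz off the curves and vertices, continuous at continuity points, and continuous up to each shock from either side. If $\eta_t+q_x\le0$ almost everywhere, then as distributions
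$$\eta_t+q_x\le [q-v\eta]_+\,dt\big|_{\rm shocks}, \tag{5}$$
where $r_+=\max(r,0)$. To see this, cut the test function off near the vertices and the curves, integrate by parts, and shrink the cut-offs. The curves contribute the jump terms, and a disc of radius $r$ about a vertex contributes $O(r)$. No bound on derivatives is needed.

Applied with both signs, (5) shows that (1) holds in distributions. So there are Lipschitz functions $\varphi,\psi$ on $\overline Q$, vanishing at the origin, with
$$d\varphi=f\,dt-s\,dx,\qquad d\psi=cf\,dt-(cs+a(c))\,dx=c\,d\varphi-a(c)\,dx. \tag{6}$$
Their values on the axes are determined by the data.

Put $b(x)=\varphi(x,0)\le0$. By (S), $\varphi(x,t)\ge\varphi(0,t)-x\to\infty$ as $t\to\infty$. For $y\ge b(x)$ we may therefore define
$$T(x,y)=\max\{t\ge0:\varphi(x,t)\le y\},\qquad \Psi(x,y)=\psi(x,T(x,y)),$$
and we set $t_0(x)=T(x,b(x))$. Thus $T(x,y)$ is the time at which the water particle labelled $y$ passes $x$, and $\varphi(x,T(x,y))=y$. Since $0\le\psi_t\le\varphi_t$, we recover the potentials from
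$$\varphi(x,t)=\min\{y\ge b(x):T(x,y)\ge t\},\qquad \psi(x,t)=\Psi(x,\varphi(x,t)). \tag{7}$$

## 3. A wet point stays wet

**Lemma 2.** *Let $I=\{x_*\}\times[t_1,t_2]\subset Q$, and suppose its lower end is a continuity point with $s>0$. Then $s>0$ a.e. on $I$. If a neighbourhood of $I$ contains no $c$-shock, then $\operatorname{ess\,inf}_I s>0$.*

*Proof.* We use $u$ only near $I$. Consider the triangle
$$\Delta=\{t_1\le t\le t_2,\ \ x_*-\rho(t_2-t)\le x\le x_*\}.$$
Take $\rho>0$ so small that $\Delta\subset Q$ and $s$ is bounded away from zero near the base. For the second assertion, also require that $\Delta$ contain no $c$-shock.

By (H), with $B=1$ or $B=1/a'(1)$ respectively, for all small $\sigma$ we have
$$\sigma f(s,c)\le B\,(s+a'(1))\,f(\sigma,c)\qquad(0\le s\le\sigma). \tag{8}$$
Let $M=\max|f_{sc}|$, so that $|f_c(\sigma,c)|\le M\sigma$. Put
$$N=BM\sup_\Delta|c_x|,\qquad k(t)=\varepsilon e^{-Nt}.$$
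Define $\sigma(x,t)$ by $f(\sigma,c(x,t))=k(t)$, and set
$$\eta=(\sigma-s)_+,\qquad q=(k-f(s,c))_+ .$$
As $\varepsilon\to0$, $\sigma\to0$ uniformly. For small $\varepsilon$, therefore, $\eta=0$ near the base, and $q\le\rho\eta$ everywhere because $f_s(0,c)=0$.

*Off the curves.* Here $\eta_t+q_x=\mathbf 1_{\{s<\sigma\}}\sigma_t$ a.e., and (1) gives $(s+a'(c))c_t=-fc_x$. By (8), $\sigma|c_t|\le Bk|c_x|$ where $s<\sigma$. (If $s+a'(c)=0$, then $c$ takes its maximal value $1$, so $c_t=0$.) On that set,
$$f_s(\sigma,c)\,\sigma_t=-Nk-f_c(\sigma,c)\,c_t\le0 .$$

*At an $s$-shock.* By (2) and (3),
$$[q-v\eta]=\bigl(\mathbf 1_{\{s^+<\sigma\}}-\mathbf 1_{\{s^-<\sigma\}}\bigr)\bigl(f(\sigma,c)-v(\sigma+\alpha)\bigr)\le0 .$$

*At a $c$-shock.* Here $v\le f^-/(s^-+a'(1))$, so (8) gives
$$[q-v\eta]\le q^++v\eta^-\le(1+B)\varepsilon.$$
Moreover, the jump vanishes as soon as $\varepsilon<\min(f^+,f^-)$, and this minimum is positive.

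Integrate (5) over $\Delta$. The base contributes nothing, and the inflow $q-\rho\eta$ through the slanted side is nonpositive. Hence
$$\int_I(k-f)_+\,dt\ \le\int_{c\text{-shocks in }\Delta}[q-v\eta]_+\,dt=o(\varepsilon).$$
The last step is dominated convergence on the finitely many shocks that meet $\Delta$. The left side is at least $\varepsilon e^{-Nt_2}\,|I\cap\{s=0\}|$, which proves the first assertion. If there are no $c$-shocks, the right side is zero, so $f\ge k$ a.e. on $I$. ∎

**Lemma 3.**

*(a) $\varphi(x,\cdot)$ is strictly increasing on $[t_0(x),\infty)$, and $s^\pm>0$ at every regular point with $t>t_0(x)$.*

*(b) $t_0$ vanishes for $x\le x^0$, and is positive and nondecreasing for $x>x^0$.*

*(c) If $x>x^0$ and $(x,t_0(x))$ is regular, then it is an $s$-shock with $s^+=0$.*

*Proof.* (a) For $x=0$, use (S). For $x>0$, the definition of $t_0$ gives continuity points $(x,t_1)$ with $s>0$ and $t_1>t_0(x)$ arbitrarily close to $t_0(x)$. By Lemma 2, $\varphi_t(x,t)>0$ for a.e. $t>t_0(x)$.

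Suppose $s^+=0$ at a regular point with $t>t_0(x)$. By Lemma 1(c) there are no $c$-shocks nearby. The second assertion of Lemma 2, on a short segment ending at that point, then gives a contradiction. Finally, $s^-=s^+$ at continuity points and $s^->0$ on shocks.

(b) Let $0<r<x\le x^0$, $J=[x-r,x]$ and $\tau=t_0(x)$. No water leaves $J$ before time $\tau$, so for $t\le\tau$,
$$\int_J s(\xi,t)\,d\xi=\varphi(x-r,t)-b(x)\ge b(x-r)-b(x)\ge\delta r .$$
On the other hand, for $\xi\in J$,
$$\int_0^\tau f(u(\xi,t))\,dt=\varphi(\xi,\tau)-b(\xi)\le\varphi(x,\tau)+r-b(x)=r .$$
We have $f(s,c)\ge\mu(s-\delta/2)$ with $\mu=\min_c f(\delta/2,c)>0$. Integrating over $J\times[0,\tau]$ gives $r^2\ge\mu\delta r\tau/2$. Letting $r\to0$ yields $\tau=0$.

For $x\ge x^0$ the function $b$ is constant. Since $\varphi_x\le0$, $t_0$ is nondecreasing there. With $L=\max f_s$ we have $\varphi_t+L\varphi_x\le0$. So $\varphi(x,t)\le b(x-Lt)$ for $Lt\le x$, and $t_0(x)\ge(x-x^0)/L$.

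(c) The definition of $t_0$ gives $s^+=0$ at $p=(x,t_0(x))$. Suppose $p$ is a continuity point, so that $s(p)=0$. The reflected function $u(2p-\cdot)$ is a W-solution without shocks near $p$. By (a), its saturation is positive just below $p$. Lemma 2 gives $s(p)>0$, a contradiction. So $p$ is a shock point, and it is an $s$-shock by Lemma 1(b). ∎

It follows that $T$, and hence $\Psi$, has the following continuity property.

> **(P)** The function is continuous along every sequence $(x_n,y_n)\to(x,y)$ in its domain for which $y>b(x)$, or for which $x_n\ge x$ for all $n$.

Indeed, $T(x_n,y_n)$ is bounded, and each of its limit points $t$ satisfies $\varphi(x,t)=y$. In both cases $t\ge t_0(x)$; in the second this follows from Lemma 3(b). By Lemma 3(a), $t=T(x,y)$.

## 4. A maximum principle

Fix $R>0$ and let
$$D=\{(x,y):0\le x\le R,\ \ b(x)\le y\le 2R-x\}.$$
When $(x-r,y-\alpha r)\in D$ for small $r>0$ and the limit exists, write
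$$\partial_\alpha w(x,y)=\lim_{r\downarrow0}\frac{w(x,y)-w(x-r,y-\alpha r)}{r}.$$

**Lemma 4.** *Let $w:D\to\mathbb R$ satisfy (P) and $w(0,\cdot)=0$, and let $E$ be countable. Suppose that whenever $x\notin E$ and $w(x,\cdot)$ attains a positive maximum at $y$, we have $\partial_\alpha w(x,y)\le0$ for some $\alpha$. Then $w\le0$.*

*Proof.* We follow Zygmund's classical monotonicity argument (see [12]). By (P), $w(x,\cdot)$ is continuous, so $m(x)=\max_y w(x,y)$ exists. The function $m$ is lower semicontinuous, because it is also the supremum over $b(x)<y<2R-x$, where $w$ is continuous. It is upper semicontinuous from the right, by (P) and compactness.

Suppose $m(x_1)>0$. Choose $\varepsilon>0$ with $m(x_1)>\varepsilon x_1$. For $0<\ell<m(x_1)-\varepsilon x_1$, put
$$x_\ell=\inf\{x:m(x)-\varepsilon x\ge\ell\}.$$
The two semicontinuity properties give $x_\ell>0$ and $m(x_\ell)-\varepsilon x_\ell=\ell$. Different $\ell$ therefore give different points, and we can choose $x=x_\ell\notin E$. By its definition,
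$$m(x-r)<m(x)-\varepsilon r\qquad(0<r\le x).$$
But the hypothesis gives $m(x-r)\ge w(x-r,y-\alpha r)\ge m(x)-o(r)$, a contradiction. ∎

## 5. Proof of the theorem

Let $u,\tilde u$ be W-solutions with the same data. Tildes mark objects associated with $\tilde u$. The solutions have the same $b$ and $D$, and $T=\tilde T$, $\Psi=\tilde\Psi$ on $x=0$.

**The exceptional set.** Since $v>0$, each shock is a $C^1$ graph over the $x$-axis. So is its *image* under $(x,t)\mapsto(x,\varphi(x,t))$. By (6), the slope of the image is the number $\alpha>-1$ in (2).

Let $E$ consist of the discontinuities of the monotone functions $t_0,\tilde t_0$, together with the $x$-coordinates of:

* the vertices of both solutions;
* the points where a shock image of $u$ and one of $\tilde u$ meet with different slopes;
* the points where a shock image of either solution meets the line $y=2R-x$.

There are countably many shocks, and transversal intersections of two $C^1$ graphs are isolated. So $E$ is countable.

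**Derivatives.** Let $0<x\notin E$ and $y>b(x)$. Let $u^\pm$ be the states at $(x,T(x,y))$. By Lemma 3(a), $f^\pm>0$. Thus $T$ and $\Psi$ are $C^1$ near $(x,y)$, or $C^1$ up to the shock image from each side. By (6),
$$dT=\frac{dy+s\,dx}{f},\qquad d\Psi=c\,dy-a(c)\,dx .$$
In particular,
$$T_y(x,y\mp0)=1/f^\pm,\qquad \Psi_y(x,y\mp0)=c^\pm. \tag{9}$$
Also, with either sign,
$$\partial_\alpha T=\frac{s^\pm+\alpha}{f^\pm},\qquad \partial_\alpha\Psi=\alpha c^\pm-a(c^\pm). \tag{10}$$
At a continuity point, (10) holds for every $\alpha$. At a shock it holds for the slope $\alpha$ of the image, and then $\partial_\alpha T=1/v$.

Because $x\notin E$, *a single $\alpha$ serves for both solutions*. On the top side $y=2R-x$, neither solution has a shock, and we take $\alpha=-1$.

### Step 1: $\Psi=\tilde\Psi$

We apply Lemma 4 to $w=\Psi-\tilde\Psi$. Let $x\notin E$, and let $w(x,\cdot)$ attain a positive maximum at $y$. By (7), $\Psi(x,b(x))=\psi(x,0)$ is determined by the data, so $y>b(x)$.

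On the top side, $w_y\ge0$ gives $c\ge\tilde c$. Therefore
$$\partial_{-1}w=\tilde c+a(\tilde c)-c-a(c)\le0.$$

At an interior point, $w_y(x,y-0)\ge0\ge w_y(x,y+0)$. By (9) and Lemma 1,
$$\tilde c^+\le c^+\le c^-\le\tilde c^- .$$
The convex function $z\mapsto\alpha z-a(z)$ equals $\partial_\alpha\tilde\Psi$ at the two outer points and $\partial_\alpha\Psi$ at the two inner ones. Hence $\partial_\alpha w\le0$.

Lemma 4 and symmetry give $\Psi=\tilde\Psi$ on $D$, and $R$ is arbitrary. By (9), from now on $c^\pm=\tilde c^\pm$.

### Step 2: $T=\tilde T$

We apply Lemma 4 to $w=T-\tilde T$. Again let $x\notin E$, and let $w(x,\cdot)$ attain a positive maximum at $y$.

On the top side, $w_y\ge0$ gives $s\le\tilde s$. Therefore
$$\partial_{-1}w=\frac{1-\tilde s}{f(\tilde s,c)}-\frac{1-s}{f(s,c)}\le0 .$$

At an interior point, (9) and the monotonicity of $f(\cdot,c)$ give
$$s^+\le\tilde s^+,\qquad \tilde s^-\le s^-. \tag{11}$$

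On the bottom side $y=b(x)$, we have $w=t_0-\tilde t_0>0$, so $x>x^0$ by Lemma 3(b). Since $t_0$ is continuous at $x$, Lemma 3(c) shows that its graph near $x$ is a shock with $s^+=0$ and $c^+=c^-$. For this shock $\alpha=0$ and $\partial_0T=t_0'=1/v=s^-/f^-$. So the formulas in (9) and (10) for the state $u^-$ remain valid. The same holds for $\tilde u$. Step 1 now gives $c^-=\tilde c^-$, and $w_y(x,y+0)\le0$ gives $\tilde s^-\le s^-$. Since $s^+=\tilde s^+=0$, (11) holds here as well.

It remains to show that (11) implies $\partial_\alpha w\le0$.

*Case $c^+=c^-=c$.* Put $G(z)=(z+\alpha)/f(z,c)$ for $z>0$, so that $\partial_\alpha w=G(s^-)-G(\tilde s^-)$. Condition (3) reads
$$(s^+-s^-)\bigl(G(s^-)-G(z)\bigr)\ge0\quad\text{for $z>0$ between $s^-$ and $s^+$},$$
and it holds trivially when there is no jump.

* If $s^+\le\tilde s^-$, then $s^+\le\tilde s^-\le s^-$. The condition for $u$ gives $G(s^-)\le G(\tilde s^-)$.
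* Otherwise $\tilde s^-<s^+\le\tilde s^+$. The condition for $\tilde u$ gives $G(\tilde s^-)\ge G(s^+)=G(s^-)$.

*Case $c^+<c^-$.* Both solutions have a $c$-shock, with the same $\alpha$ and $g$. Suppose that $\partial_\alpha w=1/v-1/\tilde v>0$. By (2), both inequalities in (11) are then strict. So the difference of the profiles, $S(C)-\tilde S(C)$, is negative near $c^+$ and positive near $c^-$. At its first zero, its derivative is nonnegative. But by (4), that derivative equals
$$\frac{\kappa f(S,C)}{A(S,C)\,g(C)}\Bigl(\frac1v-\frac1{\tilde v}\Bigr)<0 ,$$
a contradiction.

Lemma 4 and symmetry give $T=\tilde T$ on $D$, for every $R$.

### Conclusion

By (7), $\varphi=\tilde\varphi$ and $\psi=\tilde\psi$ on all of $Q$, including the dry region. Differentiating in $x$ gives, almost everywhere,
$$s=\tilde s,\qquad cs+a(c)=\tilde c s+a(\tilde c).$$
Since $a$ is strictly increasing, $c=\tilde c$ almost everywhere. Hence $u=\tilde u$ at every common continuity point. ∎
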